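\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ws}{\stackrel{*}{\rightharpoonup}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Porous media and fast diffusion with measure data]{Uniqueness and exact solvability for porous media and fast diffusion equations with a measure source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
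We prove well-posedness for the problem
$$(P)\qquad
\left\{\begin{array}{rcll}
u_t-\Delta(|u|^{m-1}u)&=&\mu&\hbox{ in }\Om\times[0,T),\\
u&=&0&\hbox{ on }\partial\Om\times(0,T),\\
u&=&0&\hbox{ for }t<0,
\end{array}\right.
$$
where $m>0$ and $\mu$ is a finite measure in space and time, whose part at $t=0$ is the initial datum. For $\mu\ge0$ there is at most one nonnegative very weak solution. For signed $\mu$ we prove uniqueness, comparison and $L^1$ contraction in a class that contains all reachable solutions. In the range $m\le(N-2)/N$, a solution exists if and only if the projection of $|\mu|$ on $\Om$ vanishes on the sets of zero $W^{2,1/(1-m)}$ capacity. These statements come from results for the elliptic-parabolic equation $b(v)_t-\Delta v=\mu$, whose solvability we reduce to that of $-\Delta w+b(w)=\nu$ for the time averages $\nu$ of $\mu^\pm$.
\end{abstract}
\maketitle

\section{Introduction}
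The subject of this paper is the problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
u_t-\Delta(|u|^{m-1}u)&=&\mu&\hbox{ in }\Om\times[0,T),\\
u&=&0&\hbox{ on }\partial\Om\times(0,T),\\
u&=&0&\hbox{ for }t<0,
\end{array}\right.
\end{equation}
where $\Om\subset\R^N$, $N\ge2$, is a smooth bounded domain, $m>0$, $T<\infty$, and $\mu$ is a finite measure on $\Om\times[0,T)$. A source $f$ in $\Om_T=\Om\times(0,T)$ and an initial datum $u_0$ correspond to $\mu=f+u_0\otimes\delta_0$. The general theory of the porous media equation ($m>1$) and of the fast diffusion equation ($m<1$) can be found in \cite{V}.

Much is known when the measure is an initial datum. Pierre \cite{P1} proved uniqueness of nonnegative solutions by means of their Newtonian potentials; see also \cite{BC,DK}. For $m\le(N-2)/N$, Brezis and Friedman \cite{BF} showed that a Dirac mass is not an admissible initial datum, and Pierre \cite{P2} described the admissible ones by a capacity.

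Less is known when the measure is a source. For $m>(N-2)/N$, solutions have been constructed by approximation by Lukkari \cite{L1,L2}, B\"ogelein, Duzaar and Gianazza \cite{BDG1,BDG2}, and Bidaut-V\'eron and Nguyen \cite{BN}. Abdellaoui, Peral and Walias \cite{APW}, whose paper is our starting point, construct \emph{reachable solutions} for a class of equations $b(v)_t-\Delta v=\mu$ and use them to solve $u_t-\Delta u^m=|\nabla u|^q+f$. They observe that smaller values of $m$ call for some hypothesis on $\mu$. Uniqueness theorems for renormalized solutions cover integrable data \cite{BlP} and, for $p$-Laplace type equations or nondegenerate $b$, measures that do not charge sets of zero parabolic capacity \cite{DPP,PPP,BPR}. To our knowledge two basic questions have remained open. Does a general measure $\mu$ determine the solution? For which $\mu$ is there a solution when $m\le(N-2)/N$?

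We answer both questions, for every $m>0$.
\begin{enumerate}[(i)]
\item If $\mu\ge0$, problem \eqref{P} has at most one nonnegative solution. We only require $u,u^m\in L^1(\Om_T)$.
\item If $m\le(N-2)/N$, problem \eqref{P} has a solution if and only if $|\mu|(E\times[0,T))=0$ for every Borel set $E\subset\Om$ of zero $W^{2,1/(1-m)}$ capacity. Thus no parabolic capacity is involved.
\item If $\mu$ has arbitrary sign and a solution exists, there is exactly one solution for which $(u^+)_t-\Delta(u^+)^m$ is a finite measure. Every reachable solution is equal to it. It is monotone and $L^1$ contractive with respect to $\mu$. For $m>(N-2)/N$, weak-$*$ convergence of the data implies strong convergence of the solutions.
\end{enumerate}

The proofs rest on the following formal observation.

\emph{If $u$ solves \eqref{P}, $\varphi(s)=|s|^{m-1}s$, and $M(t)$ is the mass supplied by $\mu$ up to time $t$, then $V=\int_0^t\varphi(u)$ satisfies
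$$V_t=\varphi\big(M(t)+\Delta V\big).$$}
This equation is monotone in $M$, and delaying a nonnegative source decreases $M$. The room created by a delay is enough to insert a solution without source between two rough solutions. The argument then has four stages.
\begin{enumerate}
\item We prove a maximum principle that compares the potential of a rough solution with that of a solution without source. Together with the delay, it gives (i).
\item We use the same principle to compare with solutions of a stationary problem. This excludes concentration in suitable approximations and gives (ii).
\item We use the mutual singularity of $\mu^+$ and $\mu^-$ to show that approximations which respect the Jordan decomposition have a unique limit.
\item We compare $u^+$ with $u^-$ to show that every solution in the class of (iii) is such a limit. Here it is essential that the nonlinearity is odd.
\end{enumerate}

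Section 2 contains the maximum principle and the uniqueness result for nonnegative sources, Theorem \ref{uniq}, for a general elliptic-parabolic equation. Section 3 identifies the measures for which a solution exists, in terms of the good measures of Brezis, Marcus and Ponce \cite{BMP}. Section 4 treats signed data and contains our main result, Theorem \ref{main}. In Section 5 we apply it to \eqref{P}, to logarithmic diffusion, and to the equation with a quadratic gradient term.

\section{Uniqueness for an elliptic-parabolic problem with measure data}
We work with the more general problem
\begin{equation}\label{EP}
\left\{\begin{array}{rcll}
b(v)_t-\Delta v&=&\mu&\hbox{ in }\Om\times[0,T),\\
v&=&0&\hbox{ on }\partial\Om\times(0,T),\\
v&=&0&\hbox{ for }t<0,
\end{array}\right.
\end{equation}
under the standing hypothesis
\begin{itemize}
\item[$(B)$] $b:\R\to\R$ is continuous and strictly increasing, $b(0)=0$, and $|b(s)|\ge c|s|^a$ for large $|s|$, with $a,c>0$.
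\end{itemize}
We put $\varphi=b^{-1}$ and take $u=b(v)$ as the unknown. The letters $v,v_n,\dots$ stand for $\varphi(u),\varphi(u_n),\dots$.

Let $\cM$ be the space of finite signed measures on $\Om\times[0,T)$. We write $\|\cdot\|$ for the total variation of a measure and for the $L^1$ norm of a function. The notation $\mu_n\ws\mu$ means that $\|\mu_n\|$ is bounded and that $\mu_n\to\mu$ against $C_c(\Om\times[0,T))$. Functions and measures are extended by zero to $t<0$. For an interval $I$ we define measures on $\Om$ by
$$\mu_I(E)=\mu(E\times I),\qquad \mu^\pm_I=(\mu^\pm)_I,\qquad M(t)=\mu_{(-\infty,t]}.$$
The symbols $\vee,\wedge$ denote maximum and minimum, and $T_k(s)=(s\wedge k)\vee(-k)$.

Let $G$ be the Green operator and $P_\e$ the heat semigroup of $\Om$, both with zero boundary values. Set $\varrho=G1$ and $\varrho_j=1-e^{-j\varrho}$, so that $-\Delta\varrho_j\ge0$ and $\varrho_j\uparrow1$. For finite measures $\nu,\nu_1,\nu_2\ge0$ on $\Om$ we shall use the following facts.
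\begin{itemize}
\item[$(G1)$] $GP_\e\nu=P_\e G\nu\le G\nu$.
\item[$(G2)$] If $G\nu_1\le G\nu_2$, then $\|\nu_1\|\le\|\nu_2\|$. (Multiply by $-\Delta\varrho_j$.)
\item[$(G3)$] If $0\le y\in L^1(\Om)$ and $Gy\le G\nu_1+G\nu_2$, then $y=y_1+y_2$ with $y_i\ge0$ and $Gy_i\le G\nu_i$.
\end{itemize}
The last one is the natural order decomposition of positive superharmonic functions \cite[1.III.7]{D}.

\subsection{Notions of solution}
Let $\cT$ be the set of $\zeta\in C^2(\overline\Om\times[0,T])$ that vanish on $\partial\Om\times[0,T]$ and for $t$ near $T$. For $y,w\in L^1(\Om_T)$ we denote by $y_t-\Delta w$ the functional
$$\zeta\mapsto-\iint_{\Om_T}(y\zeta_t+w\Delta\zeta),\qquad\zeta\in\cT,$$
and we put $Lu=u_t-\Delta\varphi(u)$. Inequalities between functionals are tested on nonnegative $\zeta\in\cT$.

\begin{Definition}\label{def}
Let $\mu\in\cM$. A function $u$ is a solution with datum $\mu$ if $u,\varphi(u)\in L^1(\Om_T)$ and $Lu=\mu$. It is a Kato solution if, in addition, $L(u^+)\in\cM$.
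\end{Definition}

Every nonnegative solution is a Kato solution. If $v\in L^1(0,T;W_0^{1,1}(\Om))$, a cut-off argument shows that it suffices to check $Lu=\mu$ on $C_c^\infty(\Om\times[0,T))$.

We call $t\in(-\infty,T)\setminus\{0\}$ a \emph{regular time} of a solution $u$ if $|\mu|(\Om\times\{t\})=0$ and $t$ is a Lebesgue point of $u$ as a map into $L^1(\Om)$. Almost every time is regular. Testing with $\theta(t)G\psi(x)$, $\psi\in C_c^\infty(\Om)$, we get at every regular time
\begin{equation}\label{pot}
V(t):=\int_0^tv(\tau)\,d\tau=G\big(M(t)-u(t)\big).
\end{equation}

Let $\cE\subset\cM$ be the set of \emph{elementary data} $f+\sum_jg_j\otimes\delta_{t_j}$, where the sum is finite, $f\in L^1(\Om_T)$ and $g_j\in L^1(\Om)$. We recall the classical $L^1$ theory.

\begin{Theorem}\label{class}
To each $\mu\in\cE$ there corresponds a solution $u=S(\mu)$, the semigroup solution. As a map into $L^1(\Om)$ it is right continuous, and it is continuous except for the jumps $u(t_j)-u(t_j-)=g_j$. It has the following properties.
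\begin{enumerate}[\rm(a)]
\item For $t\ge s\ge0$, $u$ coincides with $S(u(s)\otimes\delta_s+\mu|_{\{t>s\}})$. Bounded data give bounded solutions. The operators $E_tg=S(g\otimes\delta_0)(t)$ form a semigroup, and $\|E_tg\|_\infty\le\|g\|_\infty$.
\item If $u_i=S(\mu_i)$, then $\|(u_1(t)-u_2(t))^+\|\le(\mu_1-\mu_2)^+(\Om\times[0,t])$.
\item Kato's inequalities hold: $L(u_1\vee u_2)\le\mu_1\vee\mu_2$ and, for $k\ge0$,
$$L(u\vee(-k))\le\mu^+,\qquad L(u\wedge k)\ge-\mu^-.$$
\item $T_k(v)\in L^2(0,T;H_0^1(\Om))$ and $\iint_{\Om_T}|\nabla T_k(v)|^2\le k\|\mu\|$.
\item If $\mu=g\otimes\delta_s$ with $g\ge0$, then $\iint_{\Om_T}uv\le\frac12\int_\Om g\,Gg$.
\end{enumerate}
\end{Theorem}

For bounded data see \cite{AL,C,O,V}; (d) and (e) come from the test functions $T_k(v)$ and $Gu$. The general case follows by restarting at the times $t_j$ and by density.

\begin{Definition}
A solution $u$ with datum $\mu$ is reachable if there are $\mu_n\in\cE$ such that $\mu_n\ws\mu$ and $S(\mu_n)\to u$ in $L^1(\Om_T)$.
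\end{Definition}

This includes the reachable solutions of \cite[Section 2]{APW}.

\subsection{Estimates and compactness}
The two results of this subsection are of a standard type; compare \cite{APW,BN}.

\begin{Lemma}\label{riesz}
Let $y,w\in L^1(\Om_T)$ be nonnegative, with $y_t-\Delta w\le\alpha$ for some $\alpha\in\cM$. Then $y_t-\Delta w\in\cM$, with norm at most $3\|\alpha\|$.
\end{Lemma}

\begin{proof}
The functional $\Lambda=\alpha-(y_t-\Delta w)$ is positive. If $\zeta\in\cT$ and $|\zeta|\le1$, then $|\zeta|\le2\theta(t)\varrho_j(x)$ for a large $j$ and a smooth nonincreasing $\theta$ that takes values in $[0,1]$ and vanishes near $T$. Since $y_t-\Delta w$ is nonnegative on $\theta\varrho_j$, we get $|\Lambda(\zeta)|\le2\Lambda(\theta\varrho_j)\le2\|\alpha\|$.
\end{proof}

\begin{Proposition}\label{comp}
Let $\mu_n\in\cE$, $\mu_n\ws\mu$ and $u_n=S(\mu_n)$. Along a subsequence, $u_n\to u$ a.e. and $v_n\to\varphi(u)$ in $L^1(\Om_T)$. If $\{u_n\}$ is equi-integrable, then $u_n\to u$ in $L^1(\Om_T)$ and $u$ is a Kato solution with datum $\mu$. Equi-integrability always holds if
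\begin{equation}\label{sub}
|b(s)|\le C|s|^p\hbox{ for large }|s|,\quad\hbox{with } p\ge1\hbox{ and }(N-2)p<N.
\end{equation}
In particular, every reachable solution is a Kato solution.
\end{Proposition}

\begin{proof}
By (c), Lemma \ref{riesz} applies to $L(u_n\vee(-k))-\mu_n$ and to $\mu_n-L(u_n\wedge k)$. Hence $L(T_k(u_n))$ is bounded in $\cM$, and any fixed mollification in $x$ of $T_k(u_n)$ is bounded in $BV_{loc}(\Om_T)$. By (d) and the uniform continuity of $T_k\circ b$, these mollifications approximate $T_k(u_n)$ in $L^1_{loc}$, uniformly in $n$. So $\{T_k(u_n)\}_n$ is precompact in $L^1(\Om_T)$. As $\|u_n(t)\|\le C$, a subsequence of $u_n$ converges a.e.

Let $0<\sigma<2/N$. The measure of $\{x:\pm v_n(x,t)>k\}$ is at most $C/|b(\pm k)|$. By Sobolev's inequality, its power $1-\sigma$ is at most $Ck^{-2}\int_\Om|\nabla T_k(v_n(t))|^2$. With (d) we obtain
$$|\{(x,t):\pm v_n>k\}|\le Ck^{-1}|b(\pm k)|^{-\sigma}.$$
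By $(B)$, $v_n$ is bounded in $L^r(\Om_T)$ for some $r>1$. Under \eqref{sub} we also get $|\{|u_n|>l\}|\le Cl^{-1/p-\sigma}$ for large $l$, and $1/p+\sigma>1$ for $\sigma$ close to $2/N$. Finally, if $\{u_n\}$ is equi-integrable, we pass to the limit in $Lu_n=\mu_n$ and $L(u_n^+)\le\mu_n^+$, and apply Lemma \ref{riesz}.
\end{proof}

\subsection{A maximum principle for potentials}
The next inequality is in the spirit of the Krylov--Tso estimate \cite{T}. What matters for us is that its right hand side is bilinear, so that one factor may be merely integrable.

\begin{Lemma}\label{max}
Let $W\in W^{1,1}(s,t;L^1(\Om))$, with $W(s)\le c$ for a constant $c\ge0$. Let $F,Z\in L^1(\Om\times(s,t))$ be nonnegative, and let one of them be bounded. Assume that $W_t\le F$ and that, for a.e. $\tau$, $W(\tau)=G\nu_\tau$ for a finite measure $\nu_\tau\le Z(\tau)$. Then
$$\int_s^t\!\!\int_\Om\big((W-c)^+\big)^2\le C(\Om)\,(t-s)\int_s^t\!\!\int_\Om FZ.$$
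In particular, if $FZ=0$ a.e., then $W(\tau)\le c$ for all $\tau\in[s,t]$.
\end{Lemma}

\begin{proof}
Take $s=0$ and put $F=0$ for negative times. Let $W^\e,F^\e,Z^\e$ be the images of $W,F,Z$ under $P_\e$. Then $W^\e(0)\le c$ and, for a.e. $\tau$, $W^\e(\tau)\in H_0^1\cap L^\infty$ and $-\Delta W^\e(\tau)\le Z^\e(\tau)$.

Fix a small $h>0$. For a.e. $\theta\in(0,h)$ these properties hold at all the points $\tau_j=\theta+(j-1)h<t$, $j\ge1$. Define
$$R_0=c,\qquad R_j=R_{j-1}\vee W^\e(\tau_j),\qquad d_j=R_j-R_{j-1}=(W^\e(\tau_j)-R_{j-1})^+\in H_0^1(\Om).$$
With $\tau_0=0$ we have $R_{j-1}\ge W^\e(\tau_{j-1})$. Hence
$$0\le d_j\le hF_h^\e(\tau_j),\qquad\hbox{where }F^\e_h(\tau)=\frac1h\int_{\tau-h}^\tau F^\e.$$
Since $\nabla R_j=\nabla W^\e(\tau_j)$ a.e. on $\{d_j>0\}$,
$$\frac12\int_\Om\big(|\nabla R_j|^2-|\nabla R_{j-1}|^2\big)\le\int_\Om\nabla R_j\cdot\nabla d_j=\int_\Om\nabla W^\e(\tau_j)\cdot\nabla d_j\le h\int_\Om Z^\e(\tau_j)F^\e_h(\tau_j).$$
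We add these inequalities and apply Poincar\'e's inequality to $R_j-c\ge(W^\e(\tau_j)-c)^+$. This gives, for each $j$,
$$\int_\Om\big((W^\e(\tau_j)-c)^+\big)^2\le Ch\sum_{i\ge1}\int_\Om Z^\e(\tau_i)F_h^\e(\tau_i).$$
There are at most $1+t/h$ indices $j$. Summing over them and integrating in $\theta$,
$$\int_0^t\!\!\int_\Om\big((W^\e-c)^+\big)^2\le C(t+h)\int_0^t\!\!\int_\Om Z^\e F^\e_h.$$
Let $h\to0$ and then $\e\to0$. Both factors on the right converge in $L^1$ and one of them stays bounded, so the integral tends to $\iint FZ$.
\end{proof}

\begin{Proposition}\label{step}
Let $u$ be a solution with datum $\mu\in\cM$, and assume that $u$ is bounded below. Let $0\le s<t\le T$, $g\in L^1(\Om)$, $c\ge0$, and let $K$ be a finite measure on $\Om$. Put $\widetilde V(\tau)=G(K-E_{\tau-s}g)$.
\begin{enumerate}[\rm(i)]
\item If $M\le K$ on $(s,t)$ and $V(s)\le\widetilde V(s)+c$, then $V\le\widetilde V+c$ on $[s,t]$.
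\item If $M\ge K$ on $(s,t)$ and $V(s)\ge\widetilde V(s)-c$, then $V\ge\widetilde V-c$ on $[s,t]$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $g_n=T_n(g)$ and $\tilde u(\tau)=E_{\tau-s}g_n$. This function is bounded, and $(G\tilde u)_t=-\tilde v$. In case (i) take
$$W=V-G(K-\tilde u)-G|g-g_n|,\qquad F=(v-\tilde v)^+,\qquad Z=(\tilde u-u)^+.$$
Then $W(s)\le c$ and $W_t\le F$. By \eqref{pot}, $W$ is the potential of $M-K+\tilde u-u-|g-g_n|\le Z$. The function $Z$ is bounded because $u$ is bounded below, and $FZ=0$ because $\varphi$ is increasing. Lemma \ref{max} gives $W\le c$, and we let $n\to\infty$.

In case (ii) take $W=G(K-\tilde u)-V-G|g-g_n|$, $F=(\tilde v-v)^+$ and $Z=(u-\tilde u)^+$. This time $F$ is bounded, and we conclude in the same way.
\end{proof}

\subsection{Uniqueness for a nonnegative source}

\begin{Theorem}\label{uniq}
Assume $(B)$, and let $\mu\in\cM$ be nonnegative on $\Om\times(0,T)$. Then problem \eqref{EP} has at most one solution that is bounded below.
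\end{Theorem}

\begin{proof}
Let $u_1,u_2$ be two such solutions, with $v_2\ge-C$ and $C\ge0$. Let $h>0$ be a regular time of $u_2$. Choose $h=t_0<t_1<\dots<t_{J+1}=T$, with steps at most $h$, such that $t_0,\dots,t_J$ are regular times of $u_2$. We claim that
\begin{equation}\label{delay}
V_1(t-h)\le V_2(t)+Ch\qquad\hbox{for }h\le t\le T.
\end{equation}
This is true at $t_0$, since $V_1(0)=0$. Suppose that it is true at $t_j$. Take $K=M(t_j)$ and $g=u_2(t_j)$, so that $G(K-g)=V_2(t_j)$. Since $M$ is nondecreasing on $[0,T)$,
$$M(t_j-h+r)\le K\le M(t_j+r)\qquad\hbox{for }0<r<t_{j+1}-t_j.$$
We apply Proposition \ref{step}(i) to $u_1$ from time $t_j-h$, and Proposition \ref{step}(ii) to $u_2$ from time $t_j$. The result is
$$V_1(t_j-h+r)-Ch\le G(K-E_rg)\le V_2(t_j+r)\qquad\hbox{for }0\le r\le t_{j+1}-t_j.$$
This proves \eqref{delay}. Letting $h\to0$ we find $V_1\le V_2$. By symmetry $V_1=V_2$, and so $u_1=u_2$.
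\end{proof}

\section{The measures for which a solution exists}
Following \cite{BMP}, a finite signed measure $\nu$ on $\Om$ is called \emph{good} if the problem
\begin{equation}\label{ell}
-\Delta w+b(w^+)=\nu\ \hbox{ in }\Om,\qquad w=0\ \hbox{ on }\partial\Om,
\end{equation}
has a solution, in the sense that $w,b(w^+)\in L^1(\Om)$ and $w+Gb(w^+)=G\nu$. Let $\cG$ be the set of good measures. It is convex and norm closed, it satisfies $\cG+L^1(\Om)\subset\cG$, and $\nu\in\cG$ implies $\nu^+\in\cG$; see \cite[Corollaries 4, 5, 7 and Proposition 2]{BMP}. We define
\begin{equation}\label{A}
\cA=\Big\{\mu\in\cM:\ \frac{\mu^+_{(s,t]}}{t-s}\in\cG\ \hbox{ and }\ \frac{\mu^-_{(s,t]}}{t-s}\in\cG\ \hbox{ whenever }-\infty<s<t<T\Big\}.
\end{equation}
Some of our statements need a further hypothesis, which all the powers $b(s)=|s|^{1/m-1}s$ satisfy:
\begin{itemize}
\item[$(H)$] $b$ is odd, and either \eqref{sub} holds or $b$ is convex on some interval $[r_0,\infty)$, $r_0\ge0$.
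\end{itemize}

\subsection{The condition is necessary}

\begin{Proposition}\label{nec}
Assume $(H)$. If \eqref{EP} has a solution, then $\mu\in\cA$. Under \eqref{sub}, $\cA=\cM$.
\end{Proposition}

\begin{proof}
Under \eqref{sub} we have $b(G\nu)\in L^1(\Om)$ for every finite measure $\nu$. So every $\nu$ lies in $\cG+L^1(\Om)=\cG$.

In the convex case, let $s<t$ be regular times of a solution $u$, and let $w=\frac1{t-s}\int_s^tv$. Jensen's inequality for the convex function $(b-b(r_0))^+$ gives $b(w^+)\in L^1(\Om)$. By \eqref{pot},
$$G\Big(\frac{\mu_{(s,t]}}{t-s}\Big)=w+G\Big(\frac{u(t)-u(s)}{t-s}\Big).$$
Hence $\mu_I/|I|\in\cG+L^1(\Om)=\cG$ for $I=(s,t]$. This extends to all $s<t<T$, because $\cG$ is closed and we can approximate both endpoints from the right by regular times.

Now divide $I$ into $2^n$ equal intervals $I_k$ of the same type. The measure $|I|^{-1}\sum_k(\mu_{I_k})^+$ is a convex combination of the good measures $(\mu_{I_k}/|I_k|)^+$, and it is bounded above by $\mu^+_I/|I|$. Its mass tends to that of $\mu_I^+/|I|$, since a Hahn set of $\mu$ in $\Om\times I$ can be approximated in $|\mu|$ measure by sets of the form $\bigcup_kA_k\times I_k$. So it converges in norm, and $\mu_I^+/|I|\in\cG$. For $\mu^-$ we consider $-u$.
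\end{proof}

\subsection{The condition is sufficient}
Without \eqref{sub}, approximate solutions may concentrate. We single out approximations for which this does not happen.

\begin{Definition}
Let $0\le\mu\in\cM$. A discretization of $\mu$ of mesh $h$ is a finite sum $\alpha=\sum_ja_j\otimes\delta_{t_j}\in\cE$ with
$$a_j\ge0,\qquad Ga_j\le G\mu_{I_j},\qquad t_j\in\overline{I_j},$$
where the $I_j$ are disjoint intervals of length at most $h$.
\end{Definition}

By $(G2)$, $\|\alpha\|\le\|\mu\|$. The basic example is given by the positive linear operator
$$D_n\mu=\sum_{0\le j<nT}P_{1/n}\,\mu_{((j-1)/n,\,j/n]}\otimes\delta_{j/n}.$$
If $\mu\ge0$, then $D_n\mu$ is a discretization by $(G1)$. Moreover $D_n\mu-\mu\to0$ against each function of $C_c(\Om\times[0,T))$, uniformly for $\mu$ in a bounded subset of $\cM$.

\begin{Proposition}\label{equi}
Assume $(B)$ and $0\le\mu\in\cA$. If $\alpha_n$ are discretizations of $\mu$ of mesh $h_n\to0$, then $u_n=S(\alpha_n)$ is equi-integrable in $\Om_T$.
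\end{Proposition}

\begin{proof}
We may assume that each $u_n$ is bounded. Indeed, truncating the $a_j$ at high enough levels changes $\alpha_n$, and hence $u_n$, by $o(1)$ in norm. Let $M_n,V_n$ be associated with $u_n$ as in \eqref{pot}.

Fix a small $\tau>0$. Take points $s_i=s_0+i\tau$, with $s_0\in(-\tau,0)$, such that $\mu(\Om\times\{s_i\})=0$ for all $i$. Let $s_l<T\le s_{l+1}$ and $J_i=(s_i,s_{i+1}]$.

\textsc{Step 1. Comparison with the stationary problems.}
For $0\le i<l$ let $w_i$ solve \eqref{ell} with $\nu=\mu_{J_i}/\tau$. Put $w=\max_iw_i^+$ and $g=b(w)$. Both are integrable, and $G\mu_{J_i}\le\tau w+\tau Gg$. By the definition of a discretization,
$$G(\alpha_n)_{J_i}\le G\mu_{J_i}+G\eta_{i,n},\qquad\hbox{where }\eta_{i,n}=\mu_{[s_i-h_n,s_{i+1}+h_n]}-\mu_{J_i}\ge0.$$
The measure $\eta_n=\sum_{i<l}\eta_{i,n}$ satisfies $\|\eta_n\|\to0$. Set $\sigma_{i,n}=(\alpha_n)_{J_i}-\tau g-\eta_{i,n}$, so that $G\sigma_{i,n}\le\tau w$.

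Let $\lambda_i(t)$ be $0$ for $t\le s_{i+1}$, $1$ for $t\ge s_{i+2}$, and affine in between. Define
$$W(t)=\sum_{i<l}\lambda_i(t)\,G\sigma_{i,n}-Gg-V_n(t).$$
Then $W(0)\le0$ and $W_t\le(w-v_n)^+$. Since $\sum_i\lambda_i(t)\sigma_{i,n}\le M_n(t)$, identity \eqref{pot} shows that $W$ is the potential of a measure not larger than $(u_n-g)^+$. This last function is bounded, and $(w-v_n)^+(u_n-g)^+=0$. By Lemma \ref{max}, $W\le0$. At $t=s_i$ this yields
\begin{equation}\label{drain}
Gu_n(s_i)=GM_n(s_i)-V_n(s_i)\le G\big((\alpha_n)_{J_{i-1}}+\eta_n+(1+l\tau)g\big),\qquad1\le i\le l.
\end{equation}

\textsc{Step 2. Splitting of the solution.}
Choose a constant $k$ and a function $g'\ge0$ with $(1+l\tau)g\le k+g'$ and $\|g'\|\le\tau$. They do not depend on $n$. By \eqref{drain}, $(G3)$ and $(G2)$, we can write $u_n(s_i)=y+y'$ with $y,y'\ge0$ and
$$Gy\le k\varrho,\qquad\|y'\|\le\|(\alpha_n)_{J_{i-1}}\|+\|\eta_n\|+\tau.$$
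Let $\tilde u(t)=E_{t-s_i}y$. By Theorem \ref{class}(e), $\iint\tilde u\tilde v\le k\|\varrho\|_\infty\|\mu\|$. By (b), $\|u_n(t)-\tilde u(t)\|\le\|y'\|+\|(\alpha_n)_{J_i}\|$ for $t\in J_i$, $t<T$. The same holds for $i=0$ with $y=y'=0$. For $\Lambda>0$ we have $(u_n-\Lambda)^+\le|u_n-\tilde u|+\tilde u\tilde v/\varphi(\Lambda)$. Integrating and summing over $0\le i\le l$,
$$\iint_{\Om_T}(u_n-\Lambda)^+\le\frac{lk\|\varrho\|_\infty\|\mu\|}{\varphi(\Lambda)}+2\tau\|\mu\|+(T+2\tau)(\|\eta_n\|+\tau).$$
We let $n\to\infty$, then $\Lambda\to\infty$, and finally $\tau\to0$.
\end{proof}

Propositions \ref{equi} and \ref{comp}, applied to $D_n\mu$, and Theorem \ref{uniq} give the following result.

\begin{Corollary}
Assume $(B)$. If $0\le\mu\in\cA$, problem \eqref{EP} has exactly one nonnegative solution.
\end{Corollary}

\section{Measures of arbitrary sign}
We assume $(B)$ and $(H)$ in this section. Note that $S(-\mu)=-S(\mu)$ for $\mu\in\cE$.

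\begin{Theorem}\label{main}
Let $\mu\in\cM$.
\begin{enumerate}
\item Problem \eqref{EP} has a solution if and only if $\mu\in\cA$.
\item In that case it has exactly one Kato solution, denoted by $S(\mu)$. This is also the only reachable solution. Any solution that is bounded below or above is equal to $S(\mu)$.
\item If $\mu_1,\mu_2\in\cA$, then for a.e. $t$
$$\int_\Om\big(S(\mu_1)(t)-S(\mu_2)(t)\big)^+\,dx\le(\mu_1-\mu_2)^+(\Om\times[0,t]).$$
\item If \eqref{sub} holds, then $\cA=\cM$, and $\mu_n\ws\mu$ implies $S(\mu_n)\to S(\mu)$ in $L^1(\Om_T)$.
\end{enumerate}
\end{Theorem}

\subsection{Independence of the approximation}
An \emph{admissible approximation} of $\mu$ is a pair of sequences $0\le\alpha_n,\beta_n\in\cE$ such that $\alpha_n\ws\mu^+$, $\beta_n\ws\mu^-$, and $S(\alpha_n),S(\beta_n)$ are equi-integrable. By Proposition \ref{equi}, $(D_n\mu^+,D_n\mu^-)$ is admissible when $\mu\in\cA$.

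\begin{Proposition}\label{indep}
For each $\mu\in\cA$ there is a reachable solution $S(\mu)$ such that $S(\alpha_n-\beta_n)\to S(\mu)$ in $L^1(\Om_T)$ for every admissible approximation of $\mu$.
\end{Proposition}

\begin{proof}
Put $u_n=S(\alpha_n-\beta_n)$. Since $-S(\beta_n)\le u_n\le S(\alpha_n)$, Proposition \ref{comp} shows that $\{u_n\}$ is precompact in $L^1(\Om_T)$ and that its limit points are solutions. So it suffices to take two admissible approximations, with $u_n\to u$ and $u_n'=S(\alpha_n'-\beta_n')\to u'$, and to prove that $u=u'$. By Theorem \ref{uniq}, $S(\alpha_n)$ and $S(\alpha'_n)$ have the same limit $\bar u\ge0$.

{\it Claim.} $L(u\vee u')\le\mu^+$.

Fix $k>0$ and let $z=u\vee u'\vee(-k)$, so that $-k\le z\le\bar u$. Let $\Sigma$ consist of the negative times and of the $s\in(0,T)$ with the following properties: $|\mu|(\Om\times\{s\})=0$, $s$ is a Lebesgue point of $z$, and $u_n,u_n',S(\alpha_n),S(\alpha_n')$ converge to their limits in $L^1(\Om)$ at time $s$. After passing to a subsequence, $\Sigma$ has full measure.

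\textsc{Step 1. Restarting with the positive part of the source.}
For $0<s\in\Sigma$ let
$$y_n=S\big(z(s)\otimes\delta_s+\alpha_n|_{\{t>s\}}\big)\ge-k.$$
By Theorem \ref{class}(a) and (b), $(u_n-y_n)^+$ and $(y_n-S(\alpha_n))^+$ tend to zero in $L^1(\Om\times(s,T))$. In particular $\{y_n\}$ is equi-integrable. By Theorem \ref{uniq}, with $s$ as initial time, $y_n$ converges to the only solution $y^s$ that is bounded below and has datum $z(s)\otimes\delta_s+\mu^+|_{\{t>s\}}$. The sequence $\alpha_n'$ leads to the same $y^s$. Therefore
$$z\le y^s\le\bar u\qquad\hbox{in }\Om\times(s,T).$$
For $s<0$ we put $y^s=\bar u$. If $\zeta\in\cT$ or $\zeta=\varrho$, then for a.e. $t>s$
\begin{equation}\label{restart}
\int_\Om y^s(t)\zeta(t)=\int_\Om z(s)\zeta(s)+\int_{\Om\times(s,t]}\zeta\,d\mu^++\int_s^t\!\!\int_\Om\big(y^s\zeta_t+\varphi(y^s)\Delta\zeta\big).
\end{equation}
The right hand side is continuous at each $t\in\Sigma$. Hence, if $\zeta\ge0$, it is an upper bound for $\int_\Om z(t)\zeta(t)$ at every $t\in\Sigma$ with $t>s$.

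\textsc{Step 2. Passage to the limit.}
Consider grids $t_j=t_0+jh$, with $t_0\in(-h,0)$, whose points below $T$ lie in $\Sigma$. On $(t_j,t_{j+1})$ define $z_h=z(t_j)$ and $Y_h=y^{t_j}$. The average of $\|z_h-z\|$ over $t_0$ is at most $\sup_{0<r<h}\|z(\cdot,\cdot-r)-z\|$. So we can choose the grids in such a way that $z_h\to z$ in $L^1(\Om_T)$ as $h\to0$. From \eqref{restart} with $\zeta=\varrho$,
$$0\le\iint_{\Om_T}(Y_h-z)\varrho\le\iint_{\Om_T}(z_h-z)\varrho+h\big(\|\varrho\|_\infty\|\mu\|+T|\Om|\varphi(k)\big)\longrightarrow0.$$
Thus $Y_h\to z$ in measure. Since $-k\le Y_h\le\bar u$, both $Y_h\to z$ and $\varphi(Y_h)\to\varphi(z)$ in $L^1(\Om_T)$.

Let $0\le\zeta\in\cT$. We add the upper bounds of Step 1 over consecutive grid points. For small $h$ the terms containing $z$ cancel, and
$$0\le\int\zeta\,d\mu^++\iint_{\Om_T}\big(Y_h\zeta_t+\varphi(Y_h)\Delta\zeta\big).$$
Letting $h\to0$ gives $Lz\le\mu^+$, and letting $k\to\infty$ proves the claim.

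\textsc{Step 3. Conclusion.}
The claim applied to $-u,-u'$ gives $L(u\wedge u')\ge-\mu^-$. The functional
$$\omega=\big((u'-u)^+\big)_t-\Delta(v'-v)^+=L(u\vee u')-\mu=\mu-L(u\wedge u')$$
therefore satisfies $\omega\le\mu^-$ and $\omega\le\mu^+$. By Lemma \ref{riesz} it is a measure, so $\omega\le\mu^+\wedge\mu^-=0$. Testing with $\theta(t)\varrho(x)$, where $\theta$ is nonincreasing, we find $u'\le u$. By symmetry $u=u'$.
\end{proof}

For $\mu\in\cE$ the constant sequences $\mu^\pm$ are admissible, so the two meanings of $S(\mu)$ agree. Since $D_n$ is linear and positive, $(D_n\mu)^\pm\le D_n\mu^\pm$ and $D_n\mu_1\vee D_n\mu_2\le D_n(\mu_1\vee\mu_2)$. Also, $D_n$ only moves mass forward in time. Passing to the limit in $S(D_n\mu)$ we obtain the following.

\begin{Corollary}\label{kato}
Properties {\rm(b)} (for a.e. $t$), {\rm(c)} and {\rm(d)} of Theorem \ref{class} hold for data in $\cA$.
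\end{Corollary}

\subsection{Solutions that are bounded below}

\begin{Proposition}\label{below}
Let $u$ be a solution with datum $\mu\in\cM$. If $u$ is bounded below, then $u=S(\mu)$.
\end{Proposition}

\begin{proof}
By Proposition \ref{nec}, $\mu\in\cA$. Take $0=t_0<t_1<\dots<t_{J+1}=T$, with steps at most $h$, such that $t_1,\dots,t_J$ are regular. Let $I_j=[t_j,t_{j+1})$, $M_j=\mu_{[0,t_j)}$, and set $u(t_0)=0$. Then $V(t_j)=G(M_j-u(t_j))$ for $0\le j\le J$. We construct
$$u^h=S\Big(\sum_{j=0}^J(a_j-c_j)\otimes\delta_{t_j}\Big),\qquad a_j=P_h\mu^+_{I_j},$$
choosing the functions $c_j\ge0$ successively so that
\begin{equation}\label{ind}
Gu^h(t_j)\le Gu(t_j)+G\mu^+_{I_j}.
\end{equation}
For $j=0$ we take $c_0=0$ and use $(G1)$.

Suppose that \eqref{ind} holds, and let $K=M_j+\mu^+_{I_j}=M_{j+1}+\mu^-_{I_j}$. Then $M\le K$ on $I_j$, and \eqref{ind} says that $V(t_j)\le G(K-u^h(t_j))$. Proposition \ref{step}(i) gives
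\begin{equation}\label{ind2}
V(t)\le G\big(K-E_{t-t_j}u^h(t_j)\big),\qquad t_j\le t\le t_{j+1}.
\end{equation}
If $j<J$, it follows that $f=u^h(t_{j+1}-)-u(t_{j+1})\in L^1(\Om)$ satisfies $Gf\le G\mu^-_{I_j}$. Choose $\e\in(0,h)$ with $\|f-P_\e f\|\le h/J$, and put
$$c_{j+1}=P_\e\mu^-_{I_j}+|f-P_\e f|.$$
Then $Gf\le Gc_{j+1}$. Together with $Ga_{j+1}\le G\mu^+_{I_{j+1}}$, this gives \eqref{ind} for $j+1$.

The sum $\sum a_j\otimes\delta_{t_j}$ is a discretization of $\mu^+$. The sum $\sum c_j\otimes\delta_{t_j}$ differs from a discretization of $\mu^-$ by at most $h$ in norm. As $h\to0$ they converge weakly-$*$ to $\mu^+$ and $\mu^-$. By Propositions \ref{equi} and \ref{indep}, $u^h\to S(\mu)$. On the other hand, \eqref{ind2} and \eqref{pot} give
$$Gu^h(t)\le Gu(t)+G|\mu|_{I_j}\qquad\hbox{for a.e. }t\in I_j.$$
The last term is $O(h)$ in $L^1(\Om_T)$. Hence $GS(\mu)\le Gu$.

The lower bound on $u$ entered only through statement (i) of Proposition \ref{step}. By statement (ii), the solution $-u$ also satisfies (i). So $GS(-\mu)\le G(-u)$, and $u=S(\mu)$.
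\end{proof}

\subsection{Kato solutions}

\begin{Proposition}\label{katouniq}
If $u$ is a Kato solution with datum $\mu$, then $u=S(\mu)$.
\end{Proposition}

\begin{proof}
Again $\mu\in\cA$ by Proposition \ref{nec}.

\textsc{Step 1. Comparison of $u^+$ with $u^-$.}
Let $\rho=L(u^+)\in\cM$. Since $b$ is odd, $\rho'=L(u^-)=\rho-\mu\in\cM$. By Proposition \ref{below}, $u^+=S(\rho)$ and $u^-=S(\rho')$. As $u^+u^-=0$, Corollary \ref{kato} gives
$$\rho+\rho'=L(u^+\vee u^-)\le\rho\vee\rho'=\rho+\mu^-.$$
Thus $\rho'\le\mu^-$. For $k\ge0$ we have $u\vee(-k)=u+u^--u^-\wedge k$, and the same relation holds between the images under $\varphi$. Using Corollary \ref{kato} again,
\begin{equation}\label{trunc}
L(u\vee(-k))\le\mu+\rho'+(\rho')^-=\mu+(\rho')^+\le\mu^+.
\end{equation}
Lemma \ref{riesz}, applied to $L(u\vee(-k))-\mu$, shows that $\rho_k=L(u\vee(-k))$ belongs to $\cM$. By Proposition \ref{below}, $u\vee(-k)=S(\rho_k)$.

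\textsc{Step 2. Comparison with the semigroup.}
We claim that, for regular times $s<t$,
\begin{equation}\label{jump}
G\big[(u(t)-E_{t-s}u(s))^\pm\big]\le G\mu^\pm_{(s,t]}.
\end{equation}
Since $-u$ is also a Kato solution, it is enough to treat the upper sign. Let $s>0$, $g=T_k(u(s))$ and $\tilde u=S(g\otimes\delta_s)$. Then $\tilde u\ge-k$, so $u\vee\tilde u=S(\rho_k)\vee\tilde u$. Corollary \ref{kato} and \eqref{trunc} give
$$\big((u-\tilde u)^+\big)_t-\Delta(v-\tilde v)^+\le\mu^+$$
on test functions supported in times larger than $s$. Test with $\theta\,G\psi$, where $0\le\psi\in C_c^\infty(\Om)$ and $\theta\in C_c^\infty(s,t)$ increases to $1$. Dropping the term with $(v-\tilde v)^+$, we get
$$G\big[(u(t)-\tilde u(t))^+\big]\le G\big[(u(s)-g)^+\big]+G\mu^+_{(s,t]}.$$
Now let $k\to\infty$. If $s<0$, then $u(s)=0$ and we test the inequality $L(u^+)\le\mu^+$ in the same way.

\textsc{Step 3. Construction of an admissible approximation.}
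Take $t_0<0<t_1<\dots<t_{J+1}=T$, with steps at most $h$, such that $t_1,\dots,t_J$ are regular. Define $u^h(t)=E_{t-t_j}u(t_j)$ on $[t_j,t_{j+1})$. With $d_j=u(t_j)-u^h(t_j-)$ we have
$$u^h=S(\alpha_h-\beta_h),\qquad\alpha_h=\sum_{j=1}^Jd_j^+\otimes\delta_{t_j},\qquad\beta_h=\sum_{j=1}^Jd_j^-\otimes\delta_{t_j}.$$
By \eqref{jump}, $\alpha_h$ and $\beta_h$ are discretizations of $\mu^+$ and $\mu^-$. By \eqref{jump} and $(G2)$, $\|u^h-u\|\le h\|\mu\|$.

Along a sequence $h\to0$ we have $\alpha_h\ws\alpha$ and $\beta_h\ws\beta$, and Proposition \ref{comp} gives $\alpha-\beta=Lu=\mu$. Since $\alpha,\beta\ge0$ and $\|\alpha\|\le\|\mu^+\|$, necessarily $\alpha=\mu^+$ and $\beta=\mu^-$. By Proposition \ref{equi} the approximation is admissible. Hence $u=\lim u^h=S(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Propositions \ref{nec} and \ref{indep}. Part (2) follows from Propositions \ref{comp}, \ref{indep}, \ref{below} and \ref{katouniq}. Part (3) is contained in Corollary \ref{kato}.

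For (4), choose $k_n\ge n$ with $\|S(D_{k_n}\mu_n)-S(\mu_n)\|\le1/n$. Then $D_{k_n}\mu_n\ws\mu$. By Proposition \ref{comp}, the sequence $S(D_{k_n}\mu_n)$ is precompact in $L^1(\Om_T)$, and each of its limit points is a Kato solution with datum $\mu$. By (2) it converges to $S(\mu)$.
\end{proof}

\begin{remark}
If $b$ is not odd, reachable solutions need not be unique, even for $\mu=0$. Let $N\ge3$, $0\in\Om$, $m_1>m_2>1$ and $\varphi(s)=(s^+)^{m_1}-(s^-)^{m_2}$. Let $B_i$ be the Barenblatt solution of unit mass with exponent $m_i$. It is bounded by $Ct^{-N\kappa_i}$ and supported in $|x|\le C_it^{\kappa_i}$, where $\kappa_i=1/(N(m_i-1)+2)$. Take $T<1$ so small that these supports stay inside $\Om$.

The data $\mu_\e=(B_1(\e)-B_2(\e))\otimes\delta_\e$ satisfy $\mu_\e\ws0$, and $u_\e=S(\mu_\e)$ satisfies $-B_2\le u_\e\le B_1$. Let $\xi=\chi(x/t^{\kappa_2})$, where $\chi$ is a cut-off function equal to $1$ on $|x|\le C_2$. Where $\xi\ne1$ we have $0\le u_\e\le B_1$. Since $N\kappa_1m_1=1+(N-2)\kappa_1$, it follows that
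$$\Big|\frac d{dt}\int_\Om u_\e(1-\xi)\Big|\le\int_\Om\big(B_1|\xi_t|+B_1^{m_1}|\Delta\xi|\big)\le Ct^{(N-2)(\kappa_2-\kappa_1)-1},\qquad t>\e.$$
The bound is integrable at $0$, because $\kappa_2>\kappa_1$. At $t=\e$ we have $\int_\Om u_\e(1-\xi)\to1$. So a subsequence of $u_\e$ converges to a nonzero reachable solution with zero datum.
\end{remark}

\section{Application to the porous media and fast diffusion equations}

\subsection{The equations with a Radon measure}
We denote by $C_{2,r}$ the Bessel capacity associated with $W^{2,r}(\R^N)$.

\begin{Theorem}\label{pme}
Let $m>0$ and $\mu\in\cM$. If $m>(N-2)/N$, problem \eqref{P} always has a solution. If $m\le(N-2)/N$, it has a solution if and only if
\begin{equation}\label{cap}
|\mu|(E\times[0,T))=0\quad\hbox{for every Borel set }E\subset\Om\hbox{ with }C_{2,\frac1{1-m}}(E)=0.
\end{equation}
In both cases statements {\rm(2)} and {\rm(3)} of Theorem \ref{main} hold. In the first case statement {\rm(4)} holds as well.
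\end{Theorem}

\begin{proof}
The function $b(s)=|s|^{1/m-1}s$ satisfies $(B)$ and $(H)$, and it satisfies \eqref{sub} when $m>(N-2)/N$. Let $p=1/m>1$. By the theorem of Baras and Pierre \cite{BaP}, a measure $\nu\ge0$ is good if and only if it vanishes on the sets of zero $C_{2,p'}$ capacity. Since $p'=1/(1-m)$, the condition $\mu\in\cA$ is \eqref{cap}.
\end{proof}

When $\cG$ is not a cone, the distribution of $\mu$ in time also matters.

\begin{Corollary}
Let $N=2$ and $0\le\mu\in\cM$. The equation $u_t-\Delta\log(1+u)=\mu$, with zero boundary values, has a nonnegative solution if and only if
$$\mu(\{x\}\times(s,t])\le4\pi(t-s)\qquad\hbox{for all }x\in\Om\hbox{ and }-\infty<s<t<T.$$
This solution is unique.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{main} to the odd extension of $b(s)=e^s-1$. By a theorem of V\'azquez \cite{V2} (see also \cite[Section 8]{BMP}), a measure $\nu\ge0$ is good if and only if $\nu(\{x\})\le4\pi$ for all $x$.
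\end{proof}

\subsection{The equation with a quadratic gradient term}
Finally, let $0<m<2$ and consider the problem, studied in \cite{APW},
\begin{equation}\label{grad}
u_t-\Delta u^m=|\nabla u|^2\ \hbox{ in }\mathcal D'(\Om_T),\qquad u\ge0,\qquad u(0)=u_0,
\end{equation}
with $u\in C([0,T];L^1(\Om))$ and $u,u^m\in L^2(0,T;H_0^1(\Om))$. For $m=1$, and for the analogous problem with the $p$-Laplacian, singular measures produce infinitely many solutions through an exponential change of unknown \cite{ADP,ADPS}. Using that change of unknown, we show that such a measure determines the solution. We do not discuss which measures occur. Put
$$\gamma(s)=\frac{s^{2-m}}{m(2-m)},\qquad\Psi(s)=\int_0^se^{\gamma(r)}\,dr,\qquad\Theta(s)=\int_0^smr^{m-1}e^{\gamma(r)}\,dr.$$

\begin{Theorem}
Assume $\Psi(u_0)\in L^1(\Om)$. Let $u$ solve \eqref{grad}, and suppose that $\mu_k=e^{\gamma(k)}|\nabla u|^2\chi_{\{u>k\}}$ is bounded in $L^1(\Om_T)$. Then $\mu_k\ws\mu_u$ as $k\to\infty$, for some $0\le\mu_u\in\cM$. If $u'$ is another such solution with the same initial datum, then
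$$\int_\Om\big(\Psi(u(t))-\Psi(u'(t))\big)^+\,dx\le\|(\mu_u-\mu_{u'})^+\|\qquad\hbox{for a.e. }t.$$
In particular, $u=u'$ if and only if $\mu_u=\mu_{u'}$.
\end{Theorem}

\begin{proof}
Define $\Psi_k,\Theta_k$ like $\Psi,\Theta$, with $\gamma(r\wedge k)$ in place of $\gamma(r)$. We have $u_t\in L^2(0,T;H^{-1}(\Om))+L^1(\Om_T)$. By the integration by parts formula for this class \cite{DP}, we may test \eqref{grad} with $e^{\gamma((u\vee\e)\wedge k)}\zeta$, where $\zeta\in\cT$. Since $ms^{m-1}\gamma'(s)=1$, the quadratic terms cancel on $\{\e<u<k\}$. Letting $\e\to0$,
$$\Psi_k(u)_t-\Delta\Theta_k(u)=\Psi_k(u_0)\otimes\delta_0+\mu_k.$$
The analogue of \eqref{pot} and $(G2)$ show that $\Psi_k(u)$ and $\Theta_k(u)$ are bounded in $L^1(\Om_T)$. They increase with $k$, so they converge in $L^1(\Om_T)$. Hence $\mu_k\ws\mu_u$, where
$$\Psi(u)_t-\Delta\Theta(u)=\Psi(u_0)\otimes\delta_0+\mu_u.$$
Thus $\Psi(u)$ is a nonnegative solution of \eqref{EP}, with $b$ the odd extension of $\Psi\circ\Theta^{-1}$. As $b(s)=s^{1+o(1)}$ at infinity, $(B)$ and $(H)$ hold. We conclude by parts (2) and (3) of Theorem \ref{main}.
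\end{proof}

\end{document}
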